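\documentclass{amsproc}
\usepackage{amssymb}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\l{\lambda}
\def\z{\zeta}
\newcommand{\cc}{\check}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vc}{\check{\bf b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Excursions of L\'evy processes and scattering theory]{Excursions of L\'evy processes and scattering theory: a short proof of Fourati's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fourati's reduction of the two-sided exit problem for a general L\'evy process to a Riemann--Hilbert problem, by reading the scattering potentials off the excursion measures. We also correct the uniqueness statement in one case.
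\end{abstract}

\maketitle

\section{Introduction}

The way a L\'evy process with exponent $\phi$ leaves a half-line is governed by the Wiener--Hopf factorization of $\phi+q$; see \cite{B}, and \cite{GP} for the approach through excursions. For a bounded interval a scalar factorization is no longer enough. Two-sided analogues for random walks go back to Baxter \cite{Ba} and Kemperman \cite{K}. For L\'evy processes, Fourati \cite{F1,F2} expressed the exit laws through six functions of a length $x$ and a complex variable $\l$, and proved two theorems about them. They solve a linear system in $x$ of the kind met in scattering theory. They also form the solution of a Riemann--Hilbert problem in $\l$ with jump matrix
$$\begin{pmatrix}0&-1\\1&\phi+q\end{pmatrix}.$$
Explicit exit laws are deduced from this in \cite{F3}.

The proof in \cite{F2}, the only one we know, reverses time and computes the conditional laws of the pieces of the path cut at its extrema. It then builds two Markov chains of alternating extrema and reverses them at a last exit time. This produces auxiliary solutions of the system, which must finally be identified with the original functions.

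None of these steps is needed here. Our starting point is that each potential of the system is the local time of one ladder set, measured along an excursion away from the other. With this description, the first pair of integral equations is the compensation formula. The other four come from applying that formula to the excursion during which the process changes sign. One integration by parts then gives all the algebraic identities, including the jump relation.

We prove both theorems for all L\'evy processes and all $q\ge0$, with one necessary amendment. When $]-\infty,0[$ is regular and $]0,+\infty[$ is not, the Riemann--Hilbert problem as stated in \cite{F2} has a one-parameter family of solutions. We determine this family and give a condition that selects the right member. In every other case the statement is proved unchanged. Our references to \cite{F2} are to the arXiv version, and we make no claim about the normalization used in the journal version.

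Several ideas are borrowed. Applying the compensation formula to the excursion that straddles a passage time is a standard device; see \cite[Section 3]{F2} and \cite{MP}. The reading of the algebraic identities as Wronskian relations is suggested after Lemma 7.1 of \cite{F2}, where one of them is obtained by integration by parts. The use of Liouville's theorem for uniqueness also comes from \cite{F2}, which follows Shabat \cite{Sh}.

The plan is the following. Section 2 collects the classical facts we use, defines the six functions and states the two theorems. Sections 3 and 4 prove the first theorem, and Section 5 the second. Section 6 illustrates the exceptional case.

\section{Notation and statement of the results}

\subsection{Local times and Wiener--Hopf factors}

The material of this subsection and the next is classical; see \cite[Chapters IV and VI]{B}.

Let $X$ be the canonical process on the space of real c\`adl\`ag paths, $\theta_r$ the shift, and $\P_z$ the law of a L\'evy process started from $z$. We write $\P=\P_0$ and $\P(e^{-iuX_t})=e^{-t\phi(iu)}$. The zero process is excluded. For $q\ge0$ and $\l\in\C$, put
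$$S_t=\sup_{r\le t}X_r,\qquad I_t=\inf_{r\le t}X_r,\qquad R_t=S_t-I_t,\qquad w_t=e^{-qt-\l X_t},$$
with the conventions $S_{0^-}=-\infty$, $I_{0^-}=+\infty$ and $w_\infty=0$. For $x>0$, put
\begin{gather*}
T^x=\inf\{t: X_t>x\},\quad T^{x-}=\inf\{t: X_t\ge x\},\quad T_x=\inf\{t: X_t<-x\},\\
\z=\inf\{t>0: X_t<0\},\qquad \cc\z=\inf\{t>0: X_t\ge0\}.
\end{gather*}
A half-line is \emph{regular} if, under $\P$, the process visits it at arbitrarily small positive times. Except for compound Poisson processes, it does not matter whether the half-line contains its endpoint $0$.

The weak ascending and strict descending ladder sets are
$$\cS=\{t: X_t=S_t\},\qquad \cI=\{t: X_t<I_r\ \text{for all}\ r<t\}.$$
Both contain $0$. They carry random measures $L^s$ and $L^i$, defined as follows.
\begin{itemize}
\item If $[0,+\infty[$ is irregular, $L^s$ is the counting measure of $\cS$. Otherwise it is a continuous local time of $S-X$ at $0$, taken to be $1_{\cS}(t)\,dt$ for a compound Poisson process.
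\item If $]-\infty,0[$ is irregular, $L^i$ is the counting measure of $\cI$. Otherwise it is a continuous local time of $X-I$ at $0$.
\end{itemize}
These are the local times of \cite{F2}: outside the compound Poisson case, $\{X=I\}$ and $\cI$ coincide when they are discrete, and differ by a countable set otherwise.

In every case, the local time of an interval is computed from the trace of the ladder set on that interval by a translation invariant rule. The rule is counting, or a multiple of Lebesgue measure, or a limit of normalized numbers of long gaps \cite[IV.2 and IV.5]{B}. The same rule defines the local times of shifted paths and of excursions. Comparing the ladder sets of a path and of its shift gives, for all $r\ge0$,
\begin{equation}\label{loc}
\begin{aligned}
L^s(r+dt)&=1_{\{X_{r+t}\ge S_{r^-}\}}\;L^s(dt)\circ\theta_r,\\
L^i(r+dt)&=1_{\{X_{r+t}< I_{r^-}\}}\;L^i(dt)\circ\theta_r.
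\end{aligned}
\end{equation}

The Wiener--Hopf factors $\psi_q(\l)$, $\Re\l\ge0$, and $\cc\psi_q(\l)$, $\Re\l\le0$, are the Laplace exponents of the ascending and descending ladder processes (time, height). When the local time is a counting measure, this means $\psi_q=1-\P(w_{\cc\z})$, respectively $\cc\psi_q=1-\P(w_\z)$. Each factor is analytic in its open half-plane, and is continuous and $O(1+|\l|)$ in the closed one. The L\'evy--Khintchine formula also gives
\begin{equation}\label{LK}
|\cc\psi_q(\l)|\ge\cc\psi_q(\Re\l),\qquad |\cc\psi_q(\l)-\cc\psi_0(\l)|\le\cc\psi_q(0),
\end{equation}
and the same for $\psi_q$. Let
$$D_q=\{\l:\Re\l\ge0,\ \psi_q(\Re\l)>0\},\qquad \cc D_q=\{\l:\Re\l\le0,\ \cc\psi_q(\Re\l)>0\}.$$
The set $D_q$ contains the open right half-plane, and also the imaginary axis if $q>0$ or $\lim X_t=-\infty$. The set $\cc D_q$ contains the open left half-plane, and also the imaginary axis if $q>0$ or $\lim X_t=+\infty$. On $D_q$ and $\cc D_q$ respectively,
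\begin{equation}\label{pot}
\P_z\int_{[0,\infty[}w_t\,L^s(dt)=\frac{e^{-\l z}}{\psi_q(\l)},\qquad
\P_z\int_{[0,\infty[}w_t\,L^i(dt)=\frac{e^{-\l z}}{\cc\psi_q(\l)}.
\end{equation}
The continuous local times are normalized so that the Wiener--Hopf identity reads
\begin{equation}\label{WH}
\psi_q(iu)\,\cc\psi_q(iu)=\phi(iu)+q.
\end{equation}
For compound Poisson processes, this is the factorization for random walks \cite[XVIII.3]{Fe}.

\subsection{Excursions}

A \emph{gap} of a local time is a connected component $]g,d[$ of the complement of its support. To a gap of $L^i$ we attach the path $e^g=(X_{g+t}-I_g)_{t\ge0}$, and then $d-g=\z(e^g)$. To a gap of $L^s$ we attach $\cc e^g=(X_{g+t}-S_g)_{t\ge0}$, and then $d-g=\cc\z(\cc e^g)$. As in \cite{M}, these paths are not killed at the end of the gap. The excursion measures $N$ and $\cc N$ are given by the following classical result \cite[IV.4 and IV.5]{B}, \cite{M}.

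\begin{proposition}[Compensation formula]\label{CF}
Let $F_t(e)\ge0$ be a measurable function of $t$, of $(X_r)_{r<t}$, of $I_t$ and of a path $e$. Then
$$\P_z\sum_{\text{gaps of }L^i}F_g(e^g)=\P_z\int_{[0,\infty[}N(F_t)\,L^i(dt).$$
The same holds with $S_t,L^s,\cc e^g,\cc N$ in place of $I_t,L^i,e^g,N$.

For $x>0$, the event $\{T^{x-}<\z\}$ has finite $N$-measure. On it, given the past at $T^{x-}$, the shifted path has law $\P_{X_{T^{x-}}}$. The same holds for $\cc N$ at $T_x$, on the event $\{T_x<\cc\z\}$.
\end{proposition}

When $L^i$ is a counting measure, $N=\P$; when $L^s$ is one, $\cc N=\P$. We shall use two remarks on passage times.

\smallskip
(P1) Let $T$ be the first passage time strictly below some level. If $]-\infty,0[$ is irregular, the strong Markov property shows that $X_T$ is strictly below that level. If it is regular, $L^i$ has no atoms. In both cases $X_{T+t}$ is strictly below the level for $L^i\circ\theta_T$-almost every $t$. So, by \eqref{loc}, $L^i$ starts afresh at $T_x$ and at the end of each of its gaps, and its part on $[T_x,\infty[$ is $1_{\{X_t<-x\}}L^i(dt)$. Directly from \eqref{loc}, $L^s$ starts afresh at $T^{x-}$ and at the end of each of its gaps, and its part on $[T^{x-},\infty[$ is $1_{\{X_t\ge x\}}L^s(dt)$.

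\smallskip
(P2) Let $y\uparrow x$. Since $\limsup_{t\to\infty} X_t=\pm\infty$, the times $T^y$ stay bounded if they are all finite. By quasi-left-continuity, $T^y\uparrow T^{x-}$, and $X_{T^y}\to X_{T^{x-}}$ when $T^{x-}$ is finite. As $X_\z\le0$, it follows that $1_{\{T^y<\z\}}\to1_{\{T^{x-}<\z\}}$. By the Markov property, all this holds $N$-almost everywhere.

\subsection{The six functions}

For $x\ge0$ and $\l\in\C$, define
$$A_q(x,\l)=\P\int_{[0,\infty[}1_{\{R_t\le x\}}w_t\,L^s(dt),\qquad
\cc A_q(x,\l)=\P\int_{[0,\infty[}1_{\{R_t\le x\}}w_t\,L^i(dt),$$
and put $H_q(x)=A_q(x,0)$, $\cc H_q(x)=\cc A_q(x,0)$. By \eqref{pot}, $H_q(x)\le e^x/\psi_0(1)$ and $\cc H_q(x)\le e^x/\cc\psi_0(-1)$, so these functions are finite. They are positive for $x>0$, because both local times charge every interval $[0,\varepsilon]$.

For $x>0$, and for $\Re\l\ge0$ and $\Re\l\le0$ respectively, define
$$C_q(x,\l)=N(w_{T^x};T^x<\z),\qquad \cc C_q(x,\l)=\cc N(w_{T_x};T_x<\cc\z).$$

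Finally, $B_q(x,\l)$ is the exponent of the ascending ladder process killed at the first excursion of depth greater than $x$. Likewise $\cc B_q(x,\l)$ is the exponent of the descending one killed at the first excursion of height greater than $x$. For counting local times, this means $B_q=1-\P(w_{\cc\z};\cc\z<T_x)$, respectively $\cc B_q=1-\P(w_\z;\z<T^x)$. Killing removes from the L\'evy measure the jumps made by these excursions, and adds their rate to the killing rate. Hence, in all cases,
\begin{equation}\label{B}
\begin{aligned}
B_q(x,\l)&=\psi_q(\l)+\cc N(w_{\cc\z};T_x<\cc\z),\\
\cc B_q(x,\l)&=\cc\psi_q(\l)+N(w_\z;T^x<\z).
\end{aligned}
\end{equation}
By (P2) and dominated convergence, the left limits in $x$ satisfy
\begin{equation}\label{left}
\begin{aligned}
C_q(x^-,\l)&=N(w_{T^{x-}};T^{x-}<\z),\\
\cc B_q(x^-,\l)&=\cc\psi_q(\l)+N(w_\z;T^{x-}<\z).
\end{aligned}
\end{equation}

\subsection{The two theorems}

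The first statement is Theorem 2.3 of \cite{F2}.

\begin{theorem}\label{ED}
Let $x>0$ and $q\ge0$.

1) For every $\l\in\C$,
\begin{align*}
A_q(x^-,\l)&=H_q(0)+\int_{]0,x[}e^{-\l y}\cc A_q(y,\l)\frac{H_q(dy)}{\cc H_q(y)},\\
\cc A_q(x,\l)&=\cc H_q(0)+\int_{]0,x]}e^{\l y}A_q(y^-,\l)\frac{\cc H_q(dy)}{H_q(y^-)}.
\end{align*}

2) For $\l\in D_q$,
\begin{align*}
C_q(x^-,\l)&=\int_{[x,\infty[}e^{-\l y}B_q(y,\l)\frac{H_q(dy)}{\cc H_q(y)},\\
B_q(x,\l)&=\psi_q(\l)+\int_{]x,\infty[}e^{\l y}C_q(y^-,\l)\frac{\cc H_q(dy)}{H_q(y^-)}.
\end{align*}
For $\Re\l\ge0$, $\ A_q(x^-,\l)B_q(x,\l)+\cc A_q(x,\l)C_q(x^-,\l)=1$.

3) For $\l\in\cc D_q$,
\begin{align*}
\cc C_q(x,\l)&=\int_{]x,\infty[}e^{\l y}\cc B_q(y^-,\l)\frac{\cc H_q(dy)}{H_q(y^-)},\\
\cc B_q(x^-,\l)&=\cc\psi_q(\l)+\int_{[x,\infty[}e^{-\l y}\cc C_q(y,\l)\frac{H_q(dy)}{\cc H_q(y)}.
\end{align*}
For $\Re\l\le0$, $\ \cc A_q(x,\l)\cc B_q(x^-,\l)+A_q(x^-,\l)\cc C_q(x,\l)=1$.
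\end{theorem}

From now on we often omit $q$ and $\l$. Form the columns
$$\va=\begin{pmatrix}A(x^-)\\ \cc A(x)\end{pmatrix},\qquad
\vb=\begin{pmatrix}-C(x^-)\\ B(x)\end{pmatrix},\qquad
\vc=\begin{pmatrix}\cc B(x^-)\\ -\cc C(x)\end{pmatrix},$$
and the matrix
$$M=(\va,\vb)\ \text{ for }\Re\l>0,\qquad M=(\vc,\va)\ \text{ for }\Re\l<0.$$
For any $2\times2$ matrix function $K$ of $\l$, write
$$\tilde K=\begin{pmatrix}K_{11}&e^{\l x}K_{12}\\ e^{-\l x}K_{21}&K_{22}\end{pmatrix}.$$
This is a conjugation, so it respects products and determinants. We call the process \emph{exceptional} if $]-\infty,0[$ is regular and $]0,+\infty[$ is irregular.

\begin{theorem}\label{RH}
Fix $x>0$ and $q\ge0$. The function $\l\mapsto M$ has the following properties.

1) It is analytic off the imaginary axis.

2) At each point $iu$ it has limits $M^+$ from the right half-plane and $M^-$ from the left half-plane, and
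$$M^+=M^-\begin{pmatrix}0&-1\\1&\phi(iu)+q\end{pmatrix}.$$

3) The functions $M_{11}/(1+|\l|)$, $M_{22}/(1+|\l|)$, $\tilde M_{12}$ and $\tilde M_{21}$ are bounded.

4) As $\Re\l\to-\infty$, we have $M_{11}/\cc\psi_0\to1$, $\cc\psi_0M_{22}\to1$ and $\tilde M_{12}\to0$. If $]-\infty,0[$ is irregular, then also $\tilde M_{21}\to0$.

5) As $\l\to-\infty$ along the real axis, $\cc\psi_0\tilde M_{12}\to0$.

\noindent
If the process is not exceptional, $M$ is the only function with properties 1)--4). If it is exceptional, the functions with properties 1)--4) are exactly
$$M^c=\begin{pmatrix}1&ce^{-\l x}\\0&1\end{pmatrix}M,\qquad c\in\C.$$
In all cases, $M$ is the only function with properties 1)--5).
\end{theorem}

Theorem 2.4 of \cite{F2} consists of properties 1)--4) and the assertion that they always determine $M$.

\subsection{The scattering potentials}

Define two measures on $]0,+\infty[$ by
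\begin{equation}\label{V}
\begin{aligned}
V(dy)&=N\int_{[0,\z[}1_{\{X_t\in dy\}}e^{-qt}L^s(dt),\\
\cc V(dy)&=\cc N\int_{[0,\cc\z[}1_{\{-X_t\in dy\}}e^{-qt}L^i(dt).
\end{aligned}
\end{equation}
Thus $V$ records the successive maxima of an excursion above the infimum, and $\cc V$ the successive minima of an excursion below the supremum. We shall derive all six equations with $V$ and $\cc V$ as potentials. The first two, at $\l=0$, will show that
\begin{equation}\label{VH}
V(dy)=\frac{H(dy)}{\cc H(y)},\qquad \cc V(dy)=\frac{\cc H(dy)}{H(y^-)}.
\end{equation}

\section{Proof of part 1) of Theorem \ref{ED}}

On $\{R_t=0\}$ we have $X_t=0$, so these times contribute $H(0)$ to $A$ and $\cc H(0)$ to $\cc A$.

Let $t\in\cS$ with $R_t>0$. Then $X_t>I_t$, so $t=g+r$ with $0\le r<\z(e^g)$ for a unique gap $]g,d[$ of $L^i$. Moreover,
$$R_t=e^g_r,\qquad w_t=e^{-qg-\l I_g}\,w_r(e^g).$$
By \eqref{loc}, the measure $L^s$ on $[g,d[$ is the translate of $L^s(e^g)$ restricted to $\{r: e^g_r\ge S_{g^-}-I_g\}$. We sum over the gaps and apply Proposition \ref{CF}:
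\begin{align*}
A(x^-)-H(0)
&=\P\sum_g e^{-qg-\l I_g}\int_{[0,\z(e^g)[}1_{\{0<e^g_r<x,\ e^g_r\ge S_{g^-}-I_g\}}\,w_r(e^g)\,L^s(e^g;dr)\\
&=\P\int_{[0,\infty[}L^i(dt)\,w_t\int_{]0,x[}1_{\{y\ge R_t\}}\,e^{-\l y}\,V(dy)\\
&=\int_{]0,x[}e^{-\l y}\cc A(y)\,V(dy).
\end{align*}
In the second line we used that $X_t=I_t$ on $\cI$, and that $S_{t^-}-I_t=R_t$ on $\cI\setminus\{0\}$. At $t=0$ the constraint on $y$ is void in either form.

Next let $t\in\cI$ with $R_t>0$. Then $t=g+r$ with $0\le r<\cc\z(\cc e^g)$ for a unique gap of $L^s$, and $R_t=-\cc e^g_r$. The restriction in \eqref{loc} is now the strict inequality $-\cc e^g_r>S_g-I_{g^-}$. The same computation gives
\begin{align*}
\cc A(x)-\cc H(0)
&=\P\int_{[0,\infty[}L^s(dt)\,w_t\int_{]0,x]}1_{\{y>R_t\}}\,e^{\l y}\,\cc V(dy)\\
&=\int_{]0,x]}e^{\l y}A(y^-)\,\cc V(dy).
\end{align*}

For $\l=0$ all terms are nonnegative, so both computations are legitimate, and they prove \eqref{VH}. For general $\l$ they are justified by the case $\l=0$, since $|w_t|\le e^{|\l|x}e^{-qt}$ on $\{R_t\le x\}$. \qed

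\section{Proof of parts 2) and 3) of Theorem \ref{ED}}

\subsection{The excursion that changes sign}

\begin{lemma}\label{sign}
For $z>0$,
\begin{align}
\P_z(w_\z)&=\P_z\int_{[0,\z[}w_t\,\cc C(X_t)\,L^s(dt)&&(\l\in\cc D_q),\label{s1}\\
e^{-\l z}&=\P_z\int_{[0,\z[}w_t\,B(X_t)\,L^s(dt)&&(\l\in D_q).\label{s2}
\end{align}
For $z<0$, with $y_t=-X_t$ and with $y_t^-$ denoting a left limit in the length variable,
\begin{align}
\P_z(w_{\cc\z})&=\P_z\int_{[0,\cc\z[}w_t\,C(y_t^-)\,L^i(dt)&&(\l\in D_q),\label{s3}\\
e^{-\l z}&=\P_z\int_{[0,\cc\z[}w_t\,\cc B(y_t^-)\,L^i(dt)&&(\l\in\cc D_q).\label{s4}
\end{align}
\end{lemma}

\begin{proof}
Let $z>0$. If $\z<\infty$, then $X_\z\le0<S_\z$, so $\z\in[g,d[$ for a gap $]g,d[$ of $L^s$, and $L^s[\z,d[\,=0$. This is the only gap such that
$$g\le\z\qquad\text{and}\qquad T_{S_g}(\cc e^g)<\cc\z(\cc e^g).$$
If $\z=\infty$, there is no such gap, and we put $d=\infty$. For this gap,
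$$w_\z=e^{-qg-\l S_g}\,w_{T_{S_g}}(\cc e^g),\qquad w_d=e^{-qg-\l S_g}\,w_{\cc\z}(\cc e^g).$$
The event $\{t\le\z\}$ depends only on the path before $t$, so Proposition \ref{CF} applies to both expressions. The first gives \eqref{s1}. By \eqref{B}, the second gives
$$\P_z(w_d)=\P_z\int_{[0,\z[}w_t\,\bigl(B(X_t)-\psi\bigr)\,L^s(dt).$$
Now $d$ is a stopping time at which $L^s$ starts afresh. Splitting the integral \eqref{pot} at $\z$ therefore yields
$$\frac{e^{-\l z}}{\psi}=\P_z\int_{[0,\z[}w_t\,L^s(dt)+\frac{\P_z(w_d)}{\psi}.$$
The last two displays give \eqref{s2}.

For $z<0$, use the gap of $L^i$ with $\cc\z\in[g,d[$. Writing $y=-I_g$, it is the only gap with $g\le\cc\z$ and $T^{y-}(e^g)<\z(e^g)$, and $\cc\z=g+T^{y-}(e^g)$. By \eqref{left}, compensating $w_{\cc\z}$ produces the factor $C(y_t^-)$, and compensating $w_d$ produces the factor $\cc B(y_t^-)-\cc\psi$. The first gives \eqref{s3}. The second, together with \eqref{pot} split at $\cc\z$, gives \eqref{s4}.

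For real $\l$, all the terms above are nonnegative and finite. For complex $\l$, the quantities $w$, $C$, $\cc C$, $B-\psi$ and $\cc B-\cc\psi$ are bounded in modulus by their values at $\Re\l$. So all integrals converge absolutely, by the real case.
\end{proof}

\subsection{The four integral equations}

Let $T=T^{x-}$. By \eqref{V}, (P1) and the Markov property of $N$ at $T$,
$$\int_{[x,\infty[}e^{-\l y}f(y)\,V(dy)
=N\Bigl(e^{-qT}\,\P_{X_T}\!\int_{[0,\z[}w_t\,f(X_t)\,L^s(dt);\ T<\z\Bigr).$$
Take $f=B$. By \eqref{s2} and \eqref{left}, the right side is $N(w_T;T<\z)=C(x^-)$. Take $f=\cc C$. By \eqref{s1}, the Markov property and \eqref{left}, it is $N(w_\z;T<\z)=\cc B(x^-)-\cc\psi$.

In the same way, with $T=T_x$,
$$\int_{]x,\infty[}e^{\l y}f(y)\,\cc V(dy)
=\cc N\Bigl(e^{-qT}\,\P_{X_T}\!\int_{[0,\cc\z[}w_t\,f(-X_t)\,L^i(dt);\ T<\cc\z\Bigr).$$
For $f(y)=\cc B(y^-)$, the right side is $\cc C(x)$, by \eqref{s4}. For $f(y)=C(y^-)$, it is $B(x)-\psi$, by \eqref{s3} and \eqref{B}.

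Absolute convergence again follows from the real case. Here we also use that $\psi(\l)$ is a constant multiple of $\psi(\Re\l)>0$ when $\l\in D_q$, and likewise for $\cc\psi$ on $\cc D_q$. In view of \eqref{VH}, the four equations are proved.

\subsection{Three determinants}

The first two identities below are the remaining assertions of Theorem \ref{ED}.

\begin{lemma}\label{det}
For all $x>0$ and $q\ge0$,
\begin{align*}
\det(\va,\vb)&=1&&(\Re\l\ge0),\\
\det(\vc,\va)&=1&&(\Re\l\le0),\\
\det(\vc,\vb)&=\phi(\l)+q&&(\Re\l=0).
\end{align*}
\end{lemma}

\begin{proof}
All the functions involved are continuous as $q\downarrow0$, by dominated convergence. So we may assume $q>0$, and then $D_q$ and $\cc D_q$ are the closed half-planes.

By the integral equations, each of the columns $\va,\vb,\vc$ is a pair $(f,h)$ such that, for $0<x<x'$,
$$f(x')-f(x)=\int_{[x,x'[}e^{-\l y}h(y)\,V(dy),\qquad
h(x')-h(x)=\int_{]x,x']}e^{\l y}f(y)\,\cc V(dy).$$
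Take two such pairs. Since $f_1$ is left-continuous and $h_2$ is right-continuous, integration by parts gives
\begin{align*}
(f_1h_2)(x')-(f_1h_2)(x)&=\int_{[x,x'[}h_2\,df_1+\int_{]x,x']}f_1\,dh_2\\
&=\int_{[x,x'[}e^{-\l y}h_1h_2\,dV+\int_{]x,x']}e^{\l y}f_1f_2\,d\cc V.
\end{align*}
The last expression is symmetric in the indices $1$ and $2$. Hence $f_1h_2-f_2h_1$ does not depend on $x$.

Now let $x\to\infty$. On the respective half-planes, \eqref{pot} and \eqref{B} give $A\to1/\psi$, $B\to\psi$, $\cc A\to1/\cc\psi$ and $\cc B\to\cc\psi$. Since $q>0$, both $C(x^-,0)$ and $\cc C(x,0)$ tend to $0$. For $\Re\l\ge0$,
$$|\cc A(x,\l)|\le\frac{e^{x\Re\l}}{\cc\psi_q(0)},\qquad |C(x^-,\l)|\le e^{-x\Re\l}\,C(x^-,0),$$
so $\cc AC\to0$. Symmetrically, $A\cc C\to0$ for $\Re\l\le0$, and $C\cc C\to0$ on the imaginary axis. The three determinants
$$AB+\cc AC,\qquad \cc A\cc B+A\cc C,\qquad B\cc B-C\cc C$$
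are therefore equal to $1$, $1$ and $\psi\cc\psi$. We conclude with \eqref{WH}.
\end{proof}

\section{Proof of Theorem \ref{RH}}

\subsection{The five properties}

The functions $A(x^-)$, $\cc A(x)$, $C(x^-)$ and $\cc C(x)$ are Laplace transforms of finite measures on $[0,x[$, $[-x,0]$, $[x,\infty[$ and $]-\infty,-x]$ respectively. The functions $B(x)-\psi$ and $\cc B(x^-)-\cc\psi$ are Laplace transforms of finite measures on $[0,\infty[$ and $]-\infty,0]$. This proves 1), 3) and the existence of $M^\pm$.

On the imaginary axis, $(\vc,\va)$ is a basis of $\C^2$ with determinant $1$. By Cramer's rule and Lemma \ref{det},
$$\vb=\det(\vb,\va)\,\vc+\det(\vc,\vb)\,\va=-\vc+(\phi+q)\,\va .$$
This is the jump relation in 2).

For 4), let $\Re\l\to-\infty$. The measure with transform $A(x^-)$ is carried by $[0,x[$, so $\tilde M_{12}\to0$. We now distinguish two cases.
\begin{itemize}
\item Suppose $]-\infty,0[$ is regular. Then $X_t<0$ for $L^i$-almost every $t$, so $|\cc\psi_0|\to\infty$ by \eqref{pot} and \eqref{LK}. Also $\cc B(x^-)-\cc\psi_0$ is bounded, by \eqref{left} and \eqref{LK}.
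\item Suppose $]-\infty,0[$ is irregular. By (P1), $X_\z<0$ and $X_{T_x}<-x$ whenever these times are finite. So $\cc\psi_0\to1$, $\cc B(x^-)\to1$ and $\tilde M_{21}\to0$.
\end{itemize}
In both cases $M_{11}/\cc\psi_0\to1$. Since $M_{11}M_{22}=1+\tilde M_{12}\tilde M_{21}\to1$, we also get $\cc\psi_0M_{22}\to1$.

For 5), let $\l<0$. By \eqref{pot}, $0\le\cc A(y)\le1/\cc\psi_0$. Splitting the equation for $A$ at $x/2$ gives
$$0\le\cc\psi_0\,e^{\l x}A(x^-)\le\cc\psi_0\,e^{\l x/2}H(x/2)+\int_{]x/2,x[}e^{\l(x-y)}\,V(dy).$$
The right side tends to $0$, because $\cc\psi_0=O(|\l|)$ and $V(]x/2,x[)<\infty$.

\subsection{Uniqueness}

Let $K$ satisfy 1)--4), and put $\Pi=KM^{-1}$; recall that $\det M=1$. By 2), $\Pi$ extends continuously across the imaginary axis, so it is entire by Morera's theorem. By 3), $\tilde\Pi=O(1+|\l|^2)$, so the entries of $\tilde\Pi$ are polynomials.

Let $\l\to-\infty$ along the real axis. Both $\tilde M_{21}/\cc\psi_0$ and $\tilde K_{21}/\cc\psi_0$ tend to $0$: by 3) if $]-\infty,0[$ is regular, and by 4) if it is not. Hence
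\begin{align*}
\tilde\Pi_{11}&=K_{11}M_{22}-\tilde K_{12}\tilde M_{21}\to1,&
\tilde\Pi_{12}&=\tilde K_{12}M_{11}-K_{11}\tilde M_{12}=o(\cc\psi_0),\\
\tilde\Pi_{21}&=\tilde K_{21}M_{22}-K_{22}\tilde M_{21}\to0,&
\tilde\Pi_{22}&=K_{22}M_{11}-\tilde K_{21}\tilde M_{12}\to1.
\end{align*}
Since $\cc\psi_0=O(|\l|)$, the polynomial $\tilde\Pi_{12}$ is a constant $c$, and the other entries equal their limits. Thus $K=M^c$. The matrices $M^c$ and $M$ have the same second row, and
\begin{equation}\label{c}
M^c_{11}=M_{11}+c\,\tilde M_{21},\qquad \widetilde{M^c}_{12}=\tilde M_{12}+c\,M_{22}.
\end{equation}
The second identity forces $c=0$ in each of three situations.
\begin{itemize}
\item If $K$ satisfies 5), then $c=0$ because $\cc\psi_0M_{22}\to1$.
\item If $]-\infty,0[$ is irregular, then $M_{22}\to1$ as $\l\to-\infty$, and $c=0$ by 4).
\item If $]0,+\infty[$ is regular, then $X_t>0$ for $L^s$-almost every $t$. By \eqref{pot} and \eqref{B}, $M_{22}=B\ge\psi\to\infty$ as $\l\to+\infty$, and $c=0$ by 3).
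\end{itemize}

Finally, suppose the process is exceptional. Then $L^s$ is a counting measure, so $|B|\le2$, and $M_{22}$ is bounded on both half-planes. Moreover $|\cc\psi_0|\to\infty$ and $M_{22}\to0$ as $\Re\l\to-\infty$. By \eqref{c}, every $M^c$ satisfies 3) and 4). It satisfies 1) and 2) because it is obtained from $M$ by left multiplication by an entire matrix. \qed

\section{An example}

Every process of bounded variation with negative drift is exceptional. The simplest is $X_t=-t$, for which $\phi(\l)=\cc\psi_0(\l)=-\l$ and $\psi_0=1$. Take $q=0$ and put $E=(e^{\l x}-1)/\l$. Then
$$M^c=\begin{pmatrix}1+ce^{-\l x}E&ce^{-\l x}\\E&1\end{pmatrix}\quad(\Re\l>0),$$
$$M^c=\begin{pmatrix}-\l-c&1+ce^{-\l x}E\\-e^{\l x}&E\end{pmatrix}\quad(\Re\l<0).$$
Properties 1)--4) can be checked directly for every $c$, while $\cc\psi_0\,e^{\l x}M^c_{12}\to c$ as $\l\to-\infty$. So an additional condition such as 5) cannot be avoided. The point missed in \cite[Section 7.3]{F2} is that 4) gives only $\tilde\Pi_{12}=o(\cc\psi_0)$, which does not imply $\tilde\Pi_{12}\to0$.

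\end{document}
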